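\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\triple}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof of a generalized linking-type theorem]{A short proof of a generalized linking-type theorem and of its application to problems with sign-changing nonlinearities}
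\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the linking-type theorem of Bernini and Bieganowski from one application of Ekeland's principle, with no deformation flow and no Kryszewski--Szulkin degree. We then give a short proof of their existence theorem for
$$
-\Delta u+V(x)u+\frac{a}{|y|^2}u=f(u)-\lambda g(u),\quad x=(y,z)\in\R^K\times\R^{N-K},
$$
where $0$ lies in a spectral gap and $\lambda$ is small. The proof needs no $L^q$-bounds for the spectral projections, and it removes several assumptions on $f$ and $g$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=X^+\oplus X^-$ be an orthogonal splitting of a real Hilbert space. We study critical points of functionals such as
$$
\cJ(u)=\frac12\|u^+\|^2-\frac12\|u^-\|^2-\cI(u),\quad u=u^++u^-\in X^+\oplus X^-,
$$
where both $X^+$ and $X^-$ may have infinite dimension. Benci and Rabinowitz \cite{BR} proved a linking theorem for compact $\cI'$. Kryszewski and Szulkin \cite{KS} replaced compactness by weak continuity of $\cJ'$ and upper semicontinuity of $\cJ$ in a weak-strong topology $\tau$; see also \cite{M} and \cite[Chapter 6]{W}. This semicontinuity may fail when $\cI$ changes sign. Chen and Wang \cite{CW} replaced it by an upper bound for $\cJ$ on a $\tau$-neighbourhood of the origin. Building on this, Bernini and Bieganowski \cite[Theorem 2.1]{BB} obtained Cerami sequences whose energy is controlled by a minimax level, which they compared with the infimum on the Nehari--Pankov manifold.

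The application in \cite{BB} is the Schr\"odinger equation
\begin{equation}\label{eq:S}
-\Delta u+V(x)u+\frac{a}{|y|^2}u=f(u)-\lambda g(u),\quad x=(y,z)\in\R^K\times\R^{N-K},
\end{equation}
where $N>K\geq2$ and $a>-(K-2)^2/4$. For $N=3$, $K=2$, $a=1$ and odd $f,g$, the substitution
\begin{equation}\label{eq:form}
\mathbf E(x)=\frac{u(x)}{|y|}(-x_2,x_1,0)
\end{equation}
relates \eqref{eq:S} to the time-harmonic Maxwell equation
\begin{equation}\label{eq:M}
\nabla\times(\nabla\times\mathbf E)+V(x)\mathbf E=\big(f(|\mathbf E|)-\lambda g(|\mathbf E|)\big)\frac{\mathbf E}{|\mathbf E|},\quad x\in\R^3.
\end{equation}
Multiplicity and ground states for such nonlinearities were studied later in \cite{BBS,Bi2,Bi3}. The recent papers \cite{Bi2,Bi3} still refer to \cite{BB} for existence when $\lambda$ is small, and we know of no simpler proof in the literature.

The proof of the abstract theorem in \cite{BB} follows the deformation method of \cite{KS}. It builds a $\tau$-locally Lipschitz pseudo-gradient field on a noncompact set, uses the $\tau$-continuity and local finite-dimensionality of its flow, bounds the flow by Gronwall's inequality, and applies the degree constructed in \cite{KS}. We need none of these steps. We apply Ekeland's principle to maps $v\mapsto v+k(v)$ defined on the linking half-ball $M$, where $k$ is continuous \emph{from $\tau$ to the norm topology}. Such maps are compact perturbations of the identity, so the Leray--Schauder degree suffices. The only deformation is one short step along a straight line.

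The use of Ekeland's principle on a space of maps is classical when the parameter set is compact and the boundary values are fixed; see \cite{AE}, \cite[Chapter 4]{MW} and \cite{JM}. That argument does not apply here as it stands. If $\dim X^-=\infty$, then $\partial M$ is $\tau$-dense in $M$, so fixing the boundary forces $k=0$. Moreover, without semicontinuity the set of almost maximal points need not be compact. We therefore let the boundary move inside a sublevel set, and we descend at all points outside a $\tau$-ball.

The other long part of \cite{BB} is the boundedness of Cerami sequences for \eqref{eq:S}. It rests on the continuity of the spectral projections in Lebesgue norms and on a balance of three small parameters. We instead penalize large values of $\|u^+\|$, which reduces the question to the standard estimate for $\lambda=0$. Modifying a functional outside a large ball to treat a small parameter is a known device, see e.g. \cite{JL}. Our penalty depends only on $u^+$, and so it is compatible with $\tau$.

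We work under the following assumptions. Here $2<q<p<2^*:=\frac{2N}{N-2}$, and $F,G$ are the primitives of $f,g$ that vanish at $0$.
\begin{itemize}
\item[(V)] $V\in L^\infty(\R^N)$ is $O(K)$-invariant in $y$ and $\Z^{N-K}$-periodic in $z$. The spectrum of $-\Delta+a|y|^{-2}+V$ meets $(-\infty,0)$ and does not contain $0$.
\item[(F1)] $f:\R\to\R$ is continuous and $|f(s)|\lesssim1+|s|^{p-1}$.
\item[(F2)] $f(s)=o(|s|)$ as $s\to0$.
\item[(F3)] $F\geq0$, and $F(s)/|s|^q\to\infty$ as $|s|\to\infty$.
\item[(F4)] $f(s)/|s|^{q-1}$ is nondecreasing on $(-\infty,0)$ and on $(0,\infty)$.
\item[(G1)] $g:\R\to\R$ is continuous and $|g(s)|\lesssim1+|s|^{q-1}$.
\item[(G2)] $g(s)=o(|s|)$ as $s\to0$.
\end{itemize}
In \cite{BB} it is assumed in addition that $f$ and $g$ are odd, that $|f(s)|$ is comparable to $|s|^{p-1}$ for $|s|\geq\rho$ with $\rho$ small (condition (F5) there), and that $g$ satisfies a sign and monotonicity condition (G3).

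\begin{Ex}
The model case is $f(s)=|s|^{p-2}s$, $g(s)=|s|^{q-2}s$. We may also take $f(s)=(|s|-1)_+^{p-2}s$, which violates (F5) for $\rho\leq1$, and $g(s)=|s|^{q-2}s\cos s$, which violates (G3).
\end{Ex}

The next two results contain \cite[Theorems 1.2 and 1.3]{BB}.

\begin{Th}\label{th:main1}
Assume (V), (F1)--(F4), (G1) and (G2). There is $\lambda_0>0$ such that \eqref{eq:S} has a nontrivial weak solution whenever $|\lambda|\leq\lambda_0$.
\end{Th}

\begin{Th}\label{th:main2}
If in addition $N=3$, $K=2$, $a=1$ and $f,g$ are odd, then for $|\lambda|\leq\lambda_0$ equation \eqref{eq:M} has a nontrivial weak solution of the form \eqref{eq:form}.
\end{Th}

Section \ref{sect:2} contains the abstract theorem. One inequality in it is stated as it is proved in \cite{BB}, rather than as it is printed there; see Remark \ref{rem:sup}. Section \ref{sect:3} gives the variational setting for \eqref{eq:S}. In Sections \ref{sect:4} and \ref{sect:5} we find a Cerami sequence for the penalized functional and show that the penalty vanishes along it. Section \ref{sect:6} completes the proofs.

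We write $|\cdot|_k$ for the $L^k$-norm, $s_+:=\max\{s,0\}$, and $\lesssim$ for an inequality up to a constant factor. The constant $C>0$ may change between occurrences.

\section{Critical point theory in the \texorpdfstring{$\tau$}{tau}-topology}\label{sect:2}

Let $X=X^+\oplus X^-$ be as above, and let $(e_j)_{j\geq1}$ be an at most countable orthonormal basis of $X^-$. The topology $\tau$ of \cite{KS} is given by the norm
$$
\triple{u}:=\max\Big\{\|u^+\|,\ \sum_j2^{-j-1}|\langle u^-,e_j\rangle|\Big\}\leq\|u\|.
$$
A bounded sequence $(u_n)$ is $\tau$-convergent to $u$ if and only if $u_n^+\to u^+$ and $u_n^-\weakto u^-$. For $u\in X\setminus X^-$ and $R>r>0$ put
$$
\cS_r^+:=\{v\in X^+:\|v\|=r\},\qquad M(u):=\{v\in[0,\infty)u^+\oplus X^-:\|v\|\leq R\}.
$$
Then $M(u)$ is $\tau$-compact. Its boundary in the Hilbert space $\R u^+\oplus X^-$ is denoted by $\partial M(u)$.

Given $\cJ:X\to\R$ and a nonempty set $\cP\subset X\setminus X^-$, consider the following conditions.
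\begin{itemize}
\item[(A1)] $\cJ\in\cC^1(X)$ and $\cJ(0)=0$.
\item[(A2)] If $(u_n)$ is bounded and $u_n\stackrel{\tau}{\to}u$, then $\cJ'(u_n)(v)\to\cJ'(u)(v)$ for all $v\in X$.
\item[(A3)] There are $\delta,r>0$ and, for each $u\in\cP$, a radius $R=R(u)>r$ such that
$$
b:=\inf_{\cS_r^+}\cJ>\max\Big\{\sup_{\partial M(u)}\cJ,\ \alpha\Big\},\quad\text{where }\alpha:=\sup_{\triple{v}\leq\delta}\cJ(v).
$$
\item[(A4)] $\cJ(tu+v)\leq\cJ(u)$ for all $t\geq0$, $v\in X^-$ and all $u$ in
$$
\cN_\cP:=\{u\in\cP:\cJ'(u)\text{ vanishes on }\R u\oplus X^-\}.
$$
\end{itemize}
Condition (A2) follows from the sequential weak-to-weak* continuity of $\cJ'$ assumed in \cite{BB}. The other conditions are unchanged.

For $u\in\cP$ let $\Gamma(u)$ consist of the continuous maps $h:M(u)\times[0,1]\to X$ such that
\begin{itemize}
\item[(h1)] $h$ is also continuous when $M(u)$ and $X$ carry the topology $\tau$;
\item[(h2)] $h(v,0)=v$ for all $v$;
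\item[(h3)] $\cJ(h(v,t))\leq\cJ(v)$ for all $(v,t)$;
\item[(h4)] each point of $(M(u),\tau)\times[0,1]$ has a neighbourhood on which $h(v,t)-v$ takes values in a finite-dimensional subspace.
\end{itemize}
The map $h(v,t)=v$ belongs to $\Gamma(u)$. Set
$$
c:=\inf_{u\in\cP}\ \inf_{h\in\Gamma(u)}\ \sup_{v\in M(u)}\cJ(h(v,1)).
$$

\begin{Th}\label{th:abstract}
Assume (A1)--(A3). Then $0<b\leq c<\infty$, and there is $(u_n)\subset X$ with
\begin{equation}\label{eq:Cer}
\limsup_{n\to\infty}\cJ(u_n)\leq c,\qquad(1+\|u_n\|)\|\cJ'(u_n)\|\to0,\qquad\inf_n\triple{u_n}\geq\delta.
\end{equation}
If (A4) holds as well, then $c\leq\inf_{\cN_\cP}\cJ$, with the convention $\inf\emptyset=+\infty$.
\end{Th}

In \cite{BB} the last bound in \eqref{eq:Cer} is $\delta/2$. Our proof uses two classical tools.

\emph{Ekeland's principle} \cite[Theorem 1.1]{E}. Let $(\cK,d)$ be a complete metric space, and let $\Phi:\cK\to\R\cup\{+\infty\}$ be lower semicontinuous with finite infimum. If $\eps,L>0$ and $\Phi(k_0)\leq\inf\Phi+\eps$, then some $k\in\cK$ satisfies
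\begin{equation}\label{eq:Ek}
\Phi(k)\leq\Phi(k_0),\qquad d(k,k_0)\leq L,\qquad\Phi(l)\geq\Phi(k)-\frac\eps L\,d(l,k)\quad\text{for all }l\in\cK.
\end{equation}

\emph{The Leray--Schauder degree} \cite[\S8]{D}. Let $\Omega$ be a bounded open subset of a Banach space. The integer $\deg(H,\Omega,0)$ is defined for compact perturbations $H$ of the identity on $\overline\Omega$ with no zero on $\partial\Omega$. It is locally constant in $H$ for the uniform distance. It equals $1$ if $H(v)=v-v_0$ with $v_0\in\Omega$, and it equals $0$ if $H$ has no zero.

\begin{proof}[Proof of Theorem \ref{th:abstract}]
Fix $u\in\cP$, write $M:=M(u)$ and $e:=u^+/\|u^+\|$, and choose $\beta$ with
$$
\max\Big\{\sup_{\partial M}\cJ,\ \alpha\Big\}<\beta<b.
$$
Let $E$ be the Banach space of continuous maps $k:(M,\tau)\to(X,\|\cdot\|)$, with the supremum norm $\|\cdot\|_\infty$. Define
$$
\Phi(k):=\sup_{v\in M}\cJ(v+k(v)),\qquad\cA:=\{k\in E:\cJ(v+k(v))\leq\beta\text{ for all }v\in\partial M\}.
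$$
For each $v$ the function $k\mapsto\cJ(v+k(v))$ is continuous. Hence $\Phi$ is lower semicontinuous and $\cA$ is closed. Let $\cK$ be the connected component of $0$ in $\cA$. It is closed, and therefore complete. Put $m(u):=\inf_\cK\Phi$.

By (A2), the $\tau$-compactness of $M$ and the uniform boundedness principle, $\cJ'$ is bounded on $M$. Since $M$ is bounded and convex, $m(u)\leq\Phi(0)=\sup_M\cJ<\infty$.

\medskip\noindent
\textbf{Step 1.} \textit{$\Phi\geq b$ on $\cK$.}

For $k\in\cA$ we use the usual linking map (cf. \cite{BR,KS,BB})
$$
H_k:M\to\R e\oplus X^-,\qquad H_k(v):=(v+k(v))^-+\big(\|(v+k(v))^+\|-r\big)e.
$$
It vanishes exactly where $v+k(v)\in\cS_r^+$. As $\beta<b$, it has no zero on $\partial M$. It is a compact perturbation of the identity, because $k$ is norm-continuous with compact range and $H_k(v)-v-k(v)^-$ stays in a bounded subset of $\R e$. Since $\|H_k-H_l\|_\infty\leq\|k-l\|_\infty$, the number $\deg(H_k,M\setminus\partial M,0)$ is constant on the connected set $\cK$. It equals $1$, because $H_0(v)=v-re$. So $H_k$ has a zero for every $k\in\cK$, which gives $\Phi(k)\geq b$.

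\medskip\noindent
\textbf{Step 2.} \textit{For every $\eps>0$ there is $x\in X$ with}
\begin{equation}\label{eq:point}
\cJ(x)\leq m(u)+\eps,\qquad(1+\|x\|)\|\cJ'(x)\|\leq4\eps,\qquad\triple{x}\geq\delta.
\end{equation}

Take $k_0\in\cK$ with $\Phi(k_0)\leq m(u)+\eps$. Put $L:=1+R+\|k_0\|_\infty$ and $\sigma:=2\eps/L$, and let $k\in\cK$ satisfy \eqref{eq:Ek}. The map $\gamma(v):=v+k(v)$ satisfies $\cJ(\gamma(v))\leq m(u)+\eps$ and $1+\|\gamma(v)\|\leq2L$ on $M$. It is therefore enough to show that $\|\cJ'(\gamma(v))\|\leq\sigma$ at some point of the $\tau$-compact set
$$
D:=\{v\in M:\triple{\gamma(v)}\geq\delta\}.
$$

Suppose there is no such point. Then $M$ is covered by $M\setminus D$ and the sets
$$
U_z:=\{v\in M:\cJ'(\gamma(v))(z)>\sigma\},\quad z\in X,\ \|z\|=1,
$$
which are $\tau$-open in $M$ by (A2). Choose a finite subcover $M\setminus D,U_{z_1},\dots,U_{z_n}$ and a subordinate $\tau$-continuous partition of unity $\pi_0,\pi_1,\dots,\pi_n$. Then $w:=\sum_{i=1}^n\pi_iz_i$ belongs to $E$ and $\|w\|_\infty\leq1$. By (A2), the function
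$$
\theta(v,t):=\cJ'\big(\gamma(v)-tw(v)\big)(w(v))=-\frac{d}{dt}\cJ\big(\gamma(v)-tw(v)\big)
$$
is continuous on the compact space $(M,\tau)\times[0,1]$, and $\theta>\sigma$ on $D\times\{0\}$. Hence $|\theta|\leq C$, and for some small $t_0>0$ we have $\theta>\sigma$ on $D\times[0,t_0]$ and $\alpha+Ct_0\leq\beta$. Recall that $\cJ(\gamma(v))\leq\alpha$ for $v\notin D$. Integrating in $t$, we obtain for $0\leq t\leq t_0$
$$
\cJ\big(\gamma(v)-tw(v)\big)\leq
\begin{cases}
\cJ(\gamma(v))-\sigma t,&v\in D,\\
\beta,&v\in M\setminus D.
\end{cases}
$$
Thus the segment from $k$ to $l:=k-t_0w$ lies in $\cA$, hence in $\cK$, and
$$
\Phi(l)\leq\max\{\Phi(k)-\sigma t_0,\ \beta\}.
$$
By Step 1, $\Phi(l)>\beta$, so $\Phi(l)\leq\Phi(k)-\sigma t_0$. But \eqref{eq:Ek} gives $\Phi(l)\geq\Phi(k)-\sigma t_0/2$, a contradiction.

\medskip\noindent
\textbf{Step 3.} \textit{Comparison with $c$.}

Let $h\in\Gamma(u)$ and $k_t(v):=h(v,t)-v$. By (h4) and compactness, all the values $k_t(v)$ lie in one finite-dimensional space, on which $\triple{\cdot}$ and $\|\cdot\|$ are equivalent. By (h1), the map $(v,t)\mapsto k_t(v)$ is then continuous, and so uniformly continuous, from $(M,\tau)\times[0,1]$ to $(X,\|\cdot\|)$. Thus $t\mapsto k_t$ is a path in $E$. It starts at $0$ by (h2) and stays in $\cA$ by (h3). Hence $k_1\in\cK$, and
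$$
b\leq m(u)\leq\Phi(k_1)=\sup_{v\in M}\cJ(h(v,1)).
$$
It follows that $b\leq\inf_{u\in\cP}m(u)\leq c$. Also $b>\alpha\geq\cJ(0)=0$. The choice $h(v,t)=v$ gives $c\leq\sup_{M(u)}\cJ<\infty$. If (A4) holds and $u\in\cN_\cP$, this supremum is at most $\cJ(u)$, which proves the last assertion. Finally, \eqref{eq:Cer} follows from \eqref{eq:point} with $\eps=1/n$ and with $u\in\cP$ chosen so that $m(u)\leq c+1/n$.
\end{proof}

\begin{Rem}\label{rem:sup}
In \cite{BB} the first condition in \eqref{eq:Cer} is printed as $\sup_n\cJ(u_n)\leq c$. The proof there produces, for each $\eps>0$, a point with $\cJ\leq c+\eps$. This is the bound in \eqref{eq:Cer}, and the applications use nothing more. We do not claim the printed inequality. It is in fact false if $X^-=\{0\}$ is admitted, as the following example shows.

On $X=X^+=\ell^2$ let $\cJ(x):=\sum_n\varphi_n(x_n^2)$, where
$$
\varphi_n(s):=\begin{cases}
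s,&s\leq1,\\
1+\frac1n\sin(n(s-1)),&1\leq s\leq1+\frac\pi n,\\
2+\frac\pi n-s,&s\geq1+\frac\pi n.
\end{cases}
$$
Near any point, all but finitely many terms equal $x_n^2$, so $\cJ\in\cC^1$. The gradient is continuous in each coordinate and $\|\nabla\cJ(x)\|\leq2\|x\|$, so it is weakly sequentially continuous. Let $\cP$ be the standard basis. Then (A3) holds with $\delta=1/2$, $r=1$, $R=3$, and $1=b\leq c\leq\inf_n(1+1/n)=1$. Suppose that $\cJ(x)\leq1$ and $\|\cJ'(x)\|<2$. The second inequality gives $x_n^2<1+\pi/n$ for all $n$, so all terms of $\cJ(x)$ are nonnegative. The first then gives $x_n^2\leq1$ for all $n$, whence $\nabla\cJ(x)=2x$. So every Cerami sequence in $\{\cJ\leq c\}$ tends to $0$.
\end{Rem}

\section{Functional setting}\label{sect:3}

From now on we assume the hypotheses of Theorem \ref{th:main1}. Let
$$
X:=\{u\in H^1(\R^N):u\text{ is }O(K)\text{-invariant in }y,\ u/|y|\in L^2(\R^N)\}.
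$$
The form $Q(u):=\int_{\R^N}|\nabla u|^2+a|y|^{-2}u^2+Vu^2\,dx$ with domain $X$ is closed and bounded below in $L^2$. For $K=2$ this holds because $a>0$, and for $K>2$ it follows from Hardy's inequality. By (V) and the spectral theorem, $X$ has an equivalent Hilbert norm and an orthogonal splitting $X=X^+\oplus X^-$, with $X^+\neq\{0\}$, such that $Q(u)=\|u^+\|^2-\|u^-\|^2$. The space $X$ is separable and embeds continuously in $H^1(\R^N)$. Integer translations in $z$ act on it isometrically.

As in \cite{BB}, a \emph{weak solution} of \eqref{eq:S} is a critical point in $X$ of
$$
\cJ_\lambda(u):=\frac12\|u^+\|^2-\frac12\|u^-\|^2-\cF(u)+\lambda\cG(u),
$$
where $\cF(u):=\int_{\R^N}F(u)\,dx$ and $\cG(u):=\int_{\R^N}G(u)\,dx$. For every $\eps>0$ we have
\begin{equation}\label{eq:growth}
|f(s)|+|g(s)|\leq\eps|s|+C_\eps|s|^{p-1}.
\end{equation}
With the Sobolev and Rellich theorems, this has the usual consequences. The functionals $\cF,\cG$ are of class $\cC^1$, they and their derivatives are bounded on bounded sets, $\cF'$ and $\cG'$ are sequentially weak-to-weak* continuous, and $\cF(u)=o(\|u\|^2)$ as $u\to0$.

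\begin{Lem}
There are $C,\lambda_1>0$ such that for all $u\in X$ and $|\lambda|\leq\lambda_1$
\begin{gather}
0\leq q\cF(u)\leq\cF'(u)(u),\label{eq:AR}\\
\|\cF'(u)\|\leq\tfrac12\|u\|+C\big(\cF'(u)(u)\big)^{\frac{p-1}p},\label{eq:dual}\\
|\lambda\cG(u)|+|\lambda\cG'(u)(u)|\leq\tfrac14\|u\|^2+\cF(u).\label{eq:G}
\end{gather}
\end{Lem}

\begin{proof}
By (F4), $f(ts)s\leq t^{q-1}f(s)s$ for $0<t\leq1$. Integration in $t$ gives $0\leq qF(s)\leq f(s)s$, and \eqref{eq:AR} follows.

For $|s|$ bounded away from $0$, (F1) gives $|f(s)|\lesssim|s|^{p-1}$, and hence $|f(s)|^p\lesssim(f(s)s)^{p-1}$. Together with (F2) this yields $|f(s)|\leq\eps|s|+C_\eps(f(s)s)^{(p-1)/p}$ on $\R$. For small $\eps$, the H\"older and Sobolev inequalities give \eqref{eq:dual}.

Finally, $|G(s)|+|g(s)s|\lesssim s^2+|s|^q\lesssim s^2+F(s)$ by (G1), (G2) and (F3). This gives \eqref{eq:G}.
\end{proof}

\section{Existence of a Cerami sequence for the penalized functional}\label{sect:4}

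For $T\geq1$, to be fixed in Section \ref{sect:5}, put
$$
\psi(u):=(\|u^+\|-T)_+^q,\qquad\cJ_{\lambda,T}:=\cJ_\lambda-\psi.
$$
The functional $\psi$ is of class $\cC^1$ and depends only on $u^+$. Hence $\cJ_{\lambda,T}$ satisfies (A1) and (A2). Moreover,
\begin{equation}\label{eq:psi}
0\leq q\psi(u)\leq\psi'(u)(u)=\psi'(u)(u^+-u^-).
\end{equation}
We check (A3) with constants that do not depend on $T$ or on small $\lambda$.

Since $\cF(u)=o(\|u\|^2)$, there is $r\in(0,1)$ with $\cJ_0\geq r^2/3$ on $\cS_r^+$. Fix a unit vector $e\in X^+$ and let $\cP:=\{e\}$. A standard argument (cf. \cite{SzW}) gives $R>r$ with $\cJ_0\leq0$ on $\partial M(e)$. Indeed, $\cJ_0\leq0$ on $X^-$. So if no such $R$ existed, there would be $u_n=t_n(e+v_n)$ with $t_n>0$, $v_n\in X^-$, $\|u_n\|\to\infty$ and $\cJ_0(u_n)>0$, that is,
$$
\|v_n\|^2+2\int_{\R^N}\frac{F(t_n(e+v_n))}{t_n^2}\,dx<1.
$$
Then $t_n\to\infty$, and along a subsequence $v_n\to v\in X^-$ weakly and almost everywhere. As $e+v\neq0$, the integral tends to $\infty$ by (F3) and Fatou's lemma, which is impossible.

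Decrease $\lambda_1$ so that $\lambda_1|\cG(u)|\leq r^2/12$ for $\|u\|\leq R$. Since $\psi\geq0$, and $\psi=0$ on $\cS_r^+$, for $|\lambda|\leq\lambda_1$ we get
$$
\inf_{\cS_r^+}\cJ_{\lambda,T}\geq\frac{r^2}4,\qquad\sup_{\partial M(e)}\cJ_{\lambda,T}\leq\frac{r^2}{12},\qquad\sup_{M(e)}\cJ_{\lambda,T}\leq\frac{R^2}2+\frac{r^2}{12}<R^2.
$$
By \eqref{eq:G} we also have $\cJ_{\lambda,T}(u)\leq\|u^+\|^2\leq\triple{u}^2$ on $X$. Thus (A3) holds with $\delta:=r/3$, and $c<R^2$. For every $T\geq1$ and $|\lambda|\leq\lambda_1$, Theorem \ref{th:abstract} now provides a sequence with
\begin{equation}\label{eq:seq}
\cJ_{\lambda,T}(u_n)\leq R^2,\qquad(1+\|u_n\|)\|\cJ_{\lambda,T}'(u_n)\|\to0,\qquad\|u_n\|\geq\delta.
\end{equation}

\section{Boundedness of the Cerami sequence}\label{sect:5}

\begin{Lem}\label{lem:bdd}
There are $T\geq1$ and $\lambda_0\in(0,\lambda_1]$ such that, for $|\lambda|\leq\lambda_0$, the conditions
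\begin{equation}\label{eq:almost}
\cJ_{\lambda,T}(u)\leq R^2,\qquad\|u\|\,\|\cJ_{\lambda,T}'(u)\|\leq1
\end{equation}
imply $\|u\|\leq T$.
\end{Lem}

\begin{proof}
We first choose $T$ by the usual estimate for $\lambda=0$ (cf. \cite{KS}). Suppose that
\begin{equation}\label{eq:zero}
\cJ_{0,T}(u)\leq R^2+1,\qquad\|u\|\,\|\cJ_{0,T}'(u)\|\leq2,
\end{equation}
and put $A:=\cF'(u)(u)+\psi'(u)(u)$. By \eqref{eq:AR} and \eqref{eq:psi},
$$
\Big(\frac12-\frac1q\Big)A\leq\cJ_{0,T}(u)-\frac12\cJ_{0,T}'(u)(u)\leq R^2+2.
$$
Testing with $u^+-u^-$ and using \eqref{eq:dual} and \eqref{eq:psi}, we find
$$
\|u\|^2=(\cJ_{0,T}+\cF+\psi)'(u)(u^+-u^-)\leq2+\frac12\|u\|^2+CA^{\frac{p-1}p}\|u\|+A.
$$
So \eqref{eq:zero} implies $\|u\|\leq C_0$, where $C_0$ does not depend on $T$. Fix $T:=\max\{1,C_0\}$.

Now let $|\lambda|\leq\lambda_1$ and let $u$ satisfy \eqref{eq:almost}. By \eqref{eq:AR}, \eqref{eq:G} and \eqref{eq:psi},
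$$
-1\leq\cJ_{\lambda,T}'(u)(u)\leq\frac54\|u^+\|^2-\frac34\|u^-\|^2-(\|u^+\|-T)_+^q.
$$
Since $q>2$, this gives $\|u\|\leq C_1$, where $C_1$ does not depend on $\lambda$. Choose $\lambda_0\in(0,\lambda_1]$ so that
$$
\lambda_0\big(|\cG(v)|+\|v\|\,\|\cG'(v)\|\big)\leq1\quad\text{for }\|v\|\leq C_1.
$$
For $|\lambda|\leq\lambda_0$, \eqref{eq:almost} then implies \eqref{eq:zero}, and hence $\|u\|\leq T$.
\end{proof}

\section{Existence of a nontrivial solution}\label{sect:6}

We use Lions' lemma (\cite[Lemma I.1]{L}, \cite[Lemma 1.21]{W}): if $(u_n)$ is bounded in $H^1(\R^N)$ and $\sup_{\xi\in\R^N}\int_{B(\xi,1)}u_n^2\,dx\to0$, then $|u_n|_p\to0$ for $2<p<2^*$. The concluding argument is the standard one.

\begin{proof}[Proof of Theorem \ref{th:main1}]
Take $T$ and $\lambda_0$ from Lemma \ref{lem:bdd}, let $|\lambda|\leq\lambda_0$, and let $(u_n)$ satisfy \eqref{eq:seq}. For large $n$ the lemma gives $\|u_n\|\leq T$, so $\psi'(u_n)=0$. Therefore $\cJ_\lambda'(u_n)\to0$. Testing with $u_n^+-u_n^-$ and using \eqref{eq:growth}, we obtain for every $\eps>0$
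$$
\delta^2\leq\|u_n\|^2=\int_{\R^N}\big(f(u_n)-\lambda g(u_n)\big)(u_n^+-u_n^-)\,dx+o(1)\leq C\eps+CC_\eps|u_n|_p^{p-1}+o(1).
$$
Hence $|u_n|_p\not\to0$. By Lions' lemma there are $\eta>0$ and points $\xi_n=(y_n,z_n)$ such that, along a subsequence, $\int_{B(\xi_n,1)}u_n^2\,dx\geq\eta$.

The sequence $(y_n)$ is bounded. Otherwise, since $K\geq2$, rotations in $y$ would give arbitrarily many disjoint copies of $B(\xi_n,1)$, each contributing at least $\eta$ to the bounded quantity $|u_n|_2^2$. Since $\cJ_\lambda$ is invariant under integer translations in $z$, we may also assume that $(z_n)$ is bounded. Along a further subsequence $u_n\weakto u$ in $X$, and $u\neq0$ by Rellich's theorem. The weak-to-weak* continuity of $\cJ_\lambda'$ gives $\cJ_\lambda'(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}]
As in \cite{BB}, we use the known correspondence between the two equations (\cite[Theorem 1.1]{Bi}, see also \cite[Theorem 2.1]{GMS}). It states the following for $N=3$, $K=2$, $a=1$. Suppose that (V) holds and that $f-\lambda g$ is odd, continuous and bounded in modulus by $C(|s|+|s|^5)$. If $u\in X$ is a weak solution of \eqref{eq:S}, then the field \eqref{eq:form} lies in $H^1(\R^3;\R^3)$ and is a weak solution of \eqref{eq:M}. The growth condition holds by \eqref{eq:growth}, since $p<6$. So the correspondence applies to the solution given by Theorem \ref{th:main1}.
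\end{proof}

\end{document}
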